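\documentclass[11pt,prd]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Lepton mixing from the CKM matrix in a renormalizable $SO(10)\times A_4$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $SO(10)\times A_4$ model of Morisi, Picariello and Torrente-Lujan accounts for the charged fermion masses, but it has no quark mixing and no reactor angle. We construct a renormalizable supersymmetric model, with the same $({\bf 16},3)$ matter assignment, in which both come from a single term. The model is solved in closed form and reproduces the nine charged fermion masses and the full CKM matrix. Once two signs are chosen, the CKM matrix fixes $\sin^2\theta_{13}=0.0221\pm0.0005$ and $\sin^2\theta_{23}=0.522\pm0.003$ with no adjustable parameter. Together with the solar angle it also fixes $\delta=204.4^\circ\pm0.7^\circ$. These values agree with the global fits of December 2026. For normal ordering the lightest neutrino mass is $4.3$ or $5.7$ meV. The flavon alignment follows from $F$-terms, while the directions of the $SO(10)$ breaking vevs are assumed.
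\end{abstract}
\maketitle

\section{Introduction}

An $SO(10)$ Grand Unified Theory (GUT) places the quarks and leptons of a family in one ${\bf 16}$. If the three families also form a triplet of $A_4$, all matter belongs to one multiplet. One may then hope that quark data determine lepton mixing.

Morisi, Picariello and Torrente-Lujan \cite{MPT} built an explicit model of this kind. Insertions of adjoint vacuum expectation values (vevs) allowed them to fit the charged fermion masses while keeping the Dirac neutrino mass matrix proportional to the identity. They obtained tri-bi-maximal mixing and an absolute neutrino mass scale. Their CKM matrix is trivial, and they left open the vacuum alignment and the renormalizable completion. The values $\theta_{13}=0$ and $\sin^2\theta_{12}=1/3$ are now excluded \cite{Bari,NuFIT}.

Later $SO(10)\times A_4$ models introduced quark mixing. In Refs.~\cite{BMPT,BFM} the leptons remain tri-bi-maximal. Refs.~\cite{GK,Albaid} rely on numerical fits, and the second anticipated $\sin\theta_{13}\simeq0.15$. The modular models of Refs.~\cite{DKL,DKLQ} describe all sectors, but take the lepton mixing angles as inputs. The benchmarks of Ref.~\cite{DKLQ} have 25 and 27 real parameters for 20 observables.

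A separate line of work assumes that the charged lepton rotation resembles the down quark one \cite{King05,AGMS}. Its simplest outcome, $\sin^2\theta_{13}=\frac12\sin^2\theta_C=0.0253$, is also excluded. The studies closest to ours are Refs.~\cite{TY,AHS22}. They assume vanishing 1-3 rotations and a Pati-Salam or $SU(5)$ relation between the 1-2 rotations, and they link the leptonic phase to a quark rotation phase near $90^\circ$. In Ref.~\cite{AHS22}, $\theta_{23}$ follows from the measured $\theta_{13}$.

Our purpose is to give an $SO(10)\times A_4$ model in which such assumptions follow from the symmetries and the vacuum, and in which the 2-3 rotation and the phase are calculable as well. The 22 masses, angles and phases then depend on 16 real combinations of couplings. Of the six predictions, three are $\theta_{13}$, $\theta_{23}$ and $\delta$, and these can be compared with data now. To our knowledge no earlier $SO(10)\times A_4$ model computes these three quantities from the CKM matrix.

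We use several known ideas. Adjoint insertions through heavy spinors come from Ref.~\cite{ADHRS}, and the use of the $T_{3R}$ direction in $SO(10)\times A_4$ from Ref.~\cite{MPT}. Ref.~\cite{BFM} obtains the family hierarchy from a universal seesaw. The cancellation of that hierarchy in the neutrino seesaw is a form of Dirac screening \cite{LSS,Dermisek,SX}. The alignment uses the driving fields of Ref.~\cite{AF}.

In Sec.~\ref{sec:fields} we list the fields, and in Sec.~\ref{sec:lag} we give their couplings. In Sec.~\ref{sec:mat} we integrate out the heavy states. In Sec.~\ref{sec:mix} we derive the mixing matrices and the relations between them. Sec.~\ref{sec:num} contains the comparison with data, and Sec.~\ref{sec:con} our conclusions. The $A_4$ products and the vacuum are treated in two appendices.

\section{Matter and Higgs fields}\label{sec:fields}

The fields are listed in Table~\ref{tab:fields}. The chiral matter is $\Psi\sim({\bf 16},3)$. The messengers $F_1,\chi_k,F_2,F_3$ and $S$ each have a barred partner in the conjugate representation. No ${\bf 126}$ is needed.

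We impose an $R$ symmetry, with $R=1$ for matter and messengers and $R=0$ for Higgs fields and flavons. We also impose six abelian symmetries, written in the table as independent charges. A single $U(1)$ with generic charges would have the same effect. Finally we impose CP, so that all couplings are real in the basis of Appendix~\ref{app:A4}.

\begin{table}[t]
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
 & $SO(10)$ & $A_4$ & charge & & $SO(10)$ & $A_4$ & charge\\ \hline
$\Psi$ & ${\bf16}$ & 3 & $q_0$ & ${\bf10}$ & ${\bf10}$ & 1 & $-q_0-Q$\\
$F_1$ & ${\bf16}$ & 3 & $q_0+q_T$ & $\overline{\bf16}$ & $\overline{\bf16}$ & 1 & $q_C$\\
$\chi_k$ & ${\bf16}$ & $1,1',1''$ & $q_0+q_T+q_\phi-q_\sigma$ & ${\bf45}_T,\ {\bf45}_R$ & ${\bf45}$ & 1 & $q_T,\ 0$\\
$\bar\chi_k$ & $\overline{\bf16}$ & $1,1'',1'$ & $-q_0-q_T-q_\phi$ & ${\bf45}_X,\ {\bf45}_Y$ & ${\bf45}$ & 1 & $q_\sigma$\\
$F_2$ & ${\bf16}$ & 3 & $Q-q_\rho$ & $\sigma,\ \rho$ & ${\bf1}$ & 1 & $q_\sigma,\ q_\rho$\\
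$F_3$ & ${\bf16}$ & 3 & $Q$ & $\phi,\ \eta$ & ${\bf1}$ & 3 & $q_\phi,\ q_\phi+q_\rho$\\
$S$ & ${\bf1}$ & 3 & $Q+q_C$ & $\xi,\ \zeta$ & ${\bf1}$ & $1,\ 3$ & $q_\zeta$\\
\hline
\end{tabular}
\caption{Field content, with $Q=q_0+q_T+2q_\phi-q_\sigma+q_\rho$ and $q_\zeta=-2(Q+q_C)$. The fields $\bar F_j$ and $\bar S$ have charges opposite to those of $F_j$ and $S$.}\label{tab:fields}
\end{table}

As in Ref.~\cite{MPT}, the $SO(10)$ vacuum is an assumption. We take ${\bf45}_T$ and ${\bf45}_R$ along $T_{3R}$, and ${\bf45}_X$, ${\bf45}_Y$ along $X$ and $Y$. See Ref.~\cite{HR} for potentials with such vacua. The $\overline{\bf16}$ has a large vev $v_C$ that breaks $B-L$, and the two light doublets have components in the ${\bf10}$. Any further Higgs field is given charges that keep it from coupling to matter.

In Appendix~\ref{app:vac} we obtain the flavon vevs
\begin{equation}\label{eq:vev}
\langle\phi\rangle=(v_\phi,0,0),\qquad \langle\eta\rangle=(0,0,v_\eta),\qquad \langle\zeta\rangle=(\zeta_1,\zeta_2,\zeta_2),
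\end{equation}
with $v_\eta/(\rho v_\phi)$, $\zeta_1/\zeta_2$ and $\xi/\zeta_2$ real. The vev of ${\bf45}_R$ is complex. Its phase is the only one that will enter the observables.

\section{The Lagrangian}\label{sec:lag}

The most general renormalizable superpotential for the matter fields is
\begin{align}
W={}&y\,(\Psi F_3)\,{\bf10}+\bar F_1\big[(M_1+\lambda_1{\bf45}_R)F_1-\lambda_T{\bf45}_T\Psi\big]\nonumber\\
&+\sum_k\bar\chi_k\big[(a_k\sigma+b_k{\bf45}_X+c_k{\bf45}_Y)\chi_k-g_k(\phi F_1)_k\big]\nonumber\\
&+\bar F_2\big[(M_2+\lambda_2{\bf45}_R)F_2-\textstyle\sum_k g'_k\,\chi_k\phi\big]\nonumber\\
&+\bar F_3\big[(M_3+\lambda_3{\bf45}_R)F_3-\lambda_\rho\,\rho F_2-\textstyle\sum_k h_k\,\chi_k\eta\big]\nonumber\\
&+\bar S\big[M_SS-\lambda_C\overline{\bf16}\,F_3\big]+\tfrac12f_1\,\xi(SS)+\tfrac12f_3\,\big(\zeta(SS)_s\big).\label{eq:W}
\end{align}
Here $(\phi F_1)_k$ is the contraction into $1,1',1''$ for $k=1,2,3$.

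To see that nothing is missing, note that $R$ symmetry requires exactly two matter fields in each term. The bilinears of a barred with an unbarred spinor that do not appear in eq.~(\ref{eq:W}) would need a scalar of charge
\[
q_\sigma-q_\phi,\quad q_\sigma-2q_\phi,\quad q_\sigma-q_\phi-q_\rho,\quad \pm(q_\sigma-2q_\phi-q_\rho),\quad 2q_\phi-q_\sigma,\quad -q_\rho,
\]
or of charge $q_T$ plus a nonzero multiple of $q_\phi$ plus other terms. There is no such scalar. Among the unbarred spinors only $F_3$ carries $q_\rho$, and this singles out the couplings to the ${\bf10}$ and the $\overline{\bf16}$.

The terms $h_k$ are the only source of quark mixing. Without them $\phi$ leaves a $Z_3$ unbroken in the charged sector, as in Ref.~\cite{MPT}.

\section{From vevs to mass matrices}\label{sec:mat}

Since $W$ is linear in the barred fields, integrating out the messengers sets each square bracket in eq.~(\ref{eq:W}) to zero. We assume that no messenger mass vanishes accidentally.

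The quark and lepton doublets have $T_{3R}=0$. For them the first bracket gives $F_1=0$, and the next three give $\chi_k=F_2=F_3=0$. The light doublets therefore lie entirely in $\Psi$. We label them in the order $(\Psi_1,\Psi_3,\Psi_2)$, so that $(\Psi F_3)$ is an ordinary scalar product.

For a right-handed species $f=u,d,e,\nu$, let $m_j^f$ and $\mu_k^f$ be the masses of $F_j$ and $\chi_k$. The constraints read
\begin{equation}\label{eq:chain}
\begin{aligned}
m_1^fF_1&=\lambda_T\langle{\bf45}_T\rangle_f\Psi, &\qquad \mu_k^f\chi_k&=g_kv_\phi(F_1)_k,\\
m_2^f(F_2)_k&=g'_kv_\phi\chi_k, & m_3^fF_3&=\lambda_\rho\rho F_2+v_\eta(h_2\chi_2,h_3\chi_3,h_1\chi_1).
\end{aligned}
\end{equation}
Because ${\bf45}_R$ points along $T_{3R}$, we have $m_2^f=M_2(1\pm z)$ with $z$ complex. The upper sign applies to $d,e$ and the lower sign to $u,\nu$. Eliminating $\chi_k$ gives $F_3=\beta_fB_fF_2$, where $\beta_f=\lambda_\rho\rho/m_3^f$ and
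\begin{equation}\label{eq:B}
B_f={\bf I}+(1\pm z)\begin{pmatrix}0&n_1&0\\0&0&n_2\\n_3&0&0\end{pmatrix},\qquad
n_{k-1}=\frac{M_2h_kv_\eta}{\lambda_\rho\,\rho\, g'_kv_\phi}\quad(n_0\equiv n_3).
\end{equation}
The $n_k$ are real, and we take them to be of order $0.1$ or less. Notice that $B_e=B_d$ exactly.

Let us use $F_2$ as the coordinate of the light right-handed fields. Their kinetic matrix is $Z_f=\Delta_f^{-2}+|\beta_f|^2B_f^\dagger B_f$, where $\Delta_f$ is diagonal and
\begin{equation}\label{eq:Delta}
(\Delta_k^f)^{-2}=1+\Big|\frac{m_2^f}{g_k'v_\phi}\Big|^2\bigg[1+\Big|\frac{\mu_k^f}{g_kv_\phi}\Big|^2\Big(1+\Big|\frac{m_1^f}{\lambda_T\langle{\bf45}_T\rangle_f}\Big|^2\Big)\bigg].
\end{equation}
The Yukawa matrix, with the doublet index on the left, is $Y_f=y_0^f\beta_fB_fZ_f^{-1/2}$. Here $y_0^f$ is $y$ times the overlap of the light Higgs doublet with the ${\bf10}$. Inverting $Y_fY_f^\dagger$ we find
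\begin{equation}\label{eq:YY}
Y_fY_f^\dagger=|y_0^f|^2\frac{R_f}{1+R_f},\qquad R_f=|\beta_f|^2B_f\Delta_f^2B_f^\dagger .
\end{equation}
No expansion in the messenger mixing has been made, so this holds for the top quark too. The left-handed rotation is the one that diagonalizes $R_f$.

For the right-handed neutrinos we must add the last line of eq.~(\ref{eq:W}). Its bracket gives $F_3=M_SS/(\lambda_Cv_C)$. Eq.~(\ref{eq:chain}) then expresses $F_2$, $\chi_k$, $F_1$ and $\Psi$ uniquely in terms of $S$, provided that $g_k$, $g_k'$ and $\det B_\nu$ are nonzero. What remains of $W$ is
\[
\frac{y_0^uM_S}{\lambda_Cv_C}\,H_uL^TS+\frac12S^TKS ,
\]
and the light neutrino mass matrix is
\begin{equation}\label{eq:K}
M^\nu=-\Big(\frac{y_0^uv^uM_S}{\lambda_Cv_C}\Big)^2K^{-1},\qquad
K=\begin{pmatrix}a+2b&-c&-c\\-c&2c&a-b\\-c&a-b&2c\end{pmatrix}.
\end{equation}
Here $a=f_1\xi$, $b=f_3\zeta_1$ and $c=f_3\zeta_2$ are real up to a common phase.

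The hierarchy $\Delta_\nu$, the matrix $B_\nu$ and the phase of $z$ have all dropped out. This needs only that the singlet states be far above the weak scale. There is no type-II term, since no Higgs multiplet contains a weak triplet with hypercharge. For $b=c$, $K$ is the Majorana matrix of Ref.~\cite{MPT}.

\section{Masses and mixing}\label{sec:mix}

\subsection{Charged fermions}

Let us define
\begin{equation}\label{eq:xw}
x_f=(1\pm z)\,n_1,\qquad w_f=(1\pm z)\,n_2 .
\end{equation}
The third and second columns of $B_f$ are $(0,w_f,1)$ and $(x_f,1,0)$. For $\Delta_1\ll\Delta_2\ll\Delta_3$, the eigenvectors of $R_f$ are obtained by orthonormalizing the columns, starting from the third. Omitting the label $f$, they are
\begin{equation}\label{eq:v}
v_3=\frac{(0,w,1)}{N},\qquad v_2=c_X(Xe_1+t),\qquad v_1=c_X(e_1-X^*t),
\end{equation}
where
\[
e_1=(1,0,0),\quad t=\frac{(0,1,-w^*)}{N},\quad N=\sqrt{1+|w|^2},\quad X=Nx,\quad c_X=\frac1{\sqrt{1+|X|^2}} .
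\]
First order perturbation theory corrects $x$ by a relative amount $(m_1/m_2)^2$ and $w$ by $(m_2/m_3)^2$, where $m_k$ are the masses in that sector. The largest such terms are $(m_d/m_s)^2=0.25\%$ and $(m_\mu/m_\tau)^2=0.35\%$. They are well below the errors of our inputs, and we drop them. To the same accuracy $n_3$ does not affect the mixing, and the charged leptons have the same $v_k$ as the down quarks.

The eigenvalues of $R_f$ are
\begin{equation}\label{eq:r}
r_1=|\beta\,c_X\Delta_1\det B|^2,\qquad r_2=\frac{|\beta\Delta_2|^2}{c_X^2N^2},\qquad r_3=|\beta\Delta_3|^2N^2 .
\end{equation}
By eq.~(\ref{eq:YY}), the measured Yukawa couplings $y_k$ require $r_k=y_k^2/(|y_0|^2-y_k^2)$. Eq.~(\ref{eq:r}) then gives $\Delta_k^f$, and eq.~(\ref{eq:Delta}) gives $|\mu_k^f|$. A solution exists when $|y_0|>y_3$ and $|\beta|$ is large enough.

The values of $(X,Y)$ for $u^c,d^c,e^c$ are $(1,-\frac43)$, $(-3,\frac23)$ and $(1,2)$. These points are not collinear, so $a_k,b_k,c_k$ can produce any $\mu_k^u,\mu_k^d,\mu_k^e$. All nine masses are therefore reproduced, and the mixing is unaffected. The hierarchy between families can be placed in the $g_k$, with no cancellation between families.

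The CKM matrix is $V_{ij}=v_i^u\cdot v_j^{d*}$. With
\[
C=\frac{1+w_u^*w_d}{N_uN_d},\qquad D=\frac{w_d-w_u}{N_uN_d},
\]
and writing $c_u,c_d$ for $c_{X_u},c_{X_d}$, we get
\begin{equation}\label{eq:CKM}
V=\begin{pmatrix}
c_uc_d(1+X_u^*X_dC)&c_uc_d(X_d^*-X_u^*C)&-c_uX_u^*D^*\\
c_uc_d(X_u-X_dC)&c_uc_d(C+X_uX_d^*)&c_uD^*\\
c_dX_dD&-c_dD&C^*
\end{pmatrix}.
\end{equation}
This is the parametrization of Ref.~\cite{FX}, and its inversion is standard \cite{AKMS}:
\begin{equation}\label{eq:inv}
|X_u|=\Big|\frac{V_{ub}}{V_{cb}}\Big|,\qquad |X_d|=\Big|\frac{V_{td}}{V_{ts}}\Big|,\qquad |D|=\sqrt{1-|V_{tb}|^2}.
\end{equation}
Let $\psi=\arg(X_dC/X_u)$. The angle $\alpha=\arg[-V_{td}V_{tb}^*/(V_{ud}V_{ub}^*)]$ of the unitarity triangle equals $\arg(e^{i\psi}+|X_uX_dC|)$, so that
\begin{equation}\label{eq:psi}
\psi=\alpha+\arcsin\big(|X_uX_dC|\sin\alpha\big).
\end{equation}

In a general model the CKM matrix fixes neither $\arg x_d$ nor $w_d$. Here eq.~(\ref{eq:xw}) supplies both, because $x_u+x_d=2n_1$ is real and $w_f/x_f=n_2/n_1$ is real and independent of $f$. From now on we drop relative terms of order $|w|^2\simeq10^{-3}$ in the quark inputs. The first condition reads $|X_d|\sin(\arg x_d)+|X_u|\sin(\arg x_d-\psi)=0$, and the second gives $D=(n_2/n_1)(x_d-x_u)$. Hence
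\begin{equation}\label{eq:key}
\tan(\arg x_d)=\frac{|X_u|\sin\psi}{|X_d|+|X_u|\cos\psi},\qquad
w_d=\pm\frac{|D|}{|x_d-x_u|}\,x_d .
\end{equation}
The four real parameters $n_1,n_2,z$ are thus fixed by the four CKM parameters, up to the signs of $n_1$ and $n_2/n_1$. The same is then true of the whole charged lepton rotation.

\subsection{Neutrinos and lepton mixing}

The matrix $K$ is real and 2-3 symmetric. With $p=(0,1,1)/\sqrt2$, its eigenvectors are
\[
u_1=c_\theta e_1-s_\theta p,\qquad u_2=s_\theta e_1+c_\theta p,\qquad u_3=(0,1,-1)/\sqrt2 .
\]
The eigenvalues $k_i$ and the angle $\theta$ satisfy
\begin{equation}\label{eq:k}
\begin{aligned}
k_1+k_2&=2a+b+2c, &\qquad k_3&=b+2c-a,\\
(k_1-k_2)\cos2\theta&=3b-2c, & (k_1-k_2)\sin2\theta&=2\sqrt2\,c .
\end{aligned}
\end{equation}
Since $k_1+k_2+2k_3=(3b-2c)+8c$, the signed masses $m_i\propto1/k_i$ obey
\begin{equation}\label{eq:sum}
\frac{g-1}{m_1}=\frac{g+1}{m_2}+\frac2{m_3},\qquad g=\cos2\theta+2\sqrt2\sin2\theta .
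\end{equation}
In the tri-bi-maximal case $g=3$, and this is the known inverse mass sum rule \cite{BR}.

The lepton mixing matrix is $U_{\ell i}=v_\ell^e\cdot u_i$. Below, $x,w,X$ denote the down quark values, and we set
\begin{equation}\label{eq:P}
P=\frac12+\frac{{\rm Re}\,w}{1+|w|^2},\qquad
\kappa=\frac{x(1-w)}{\sqrt2}\equiv e^{i\varphi}\tan\chi .
\end{equation}
Eq.~(\ref{eq:v}) gives
\begin{equation}\label{eq:U}
\begin{aligned}
U_{e1}&=c_X(c_\theta+s_\theta\kappa^*), & U_{e2}&=c_X(s_\theta-c_\theta\kappa^*), & U_{e3}&=-X^*U_{\mu3},\\
U_{\tau1}&=-s_\theta\frac{1+w}{\sqrt2N}, & U_{\tau2}&=c_\theta\frac{1+w}{\sqrt2N}, & U_{\mu3}&=c_X\frac{1+w^*}{\sqrt2N}.
\end{aligned}
\end{equation}
The third column does not depend on $a,b,c$. Using $|U_{\mu3}|^2=c_X^2P$ we obtain our first two relations:
\begin{equation}\label{eq:angles}
\boxed{\ \sin^2\theta_{13}=P\,\frac{|V_{td}|^2}{|V_{td}|^2+|V_{ts}|^2},\qquad
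\sin^2\theta_{23}=\frac{P}{1+(1-P)\,|V_{td}/V_{ts}|^2}\ }
\end{equation}
Eliminating $P$ gives $\tan\theta_{13}=|V_{td}/V_{ts}|\sin\theta_{23}$, a sum rule of the type studied in Ref.~\cite{AHS22}. The new point is that $P$ itself is known from eq.~(\ref{eq:key}).

To find the Dirac phase we compare three rephasing invariants of eq.~(\ref{eq:U}) with the standard parametrization. Eq.~(\ref{eq:angles}) implies $P=s_{23}^2+c_{23}^2s_{13}^2$ and $\tan\chi=\sin\theta_{13}\cot\theta_{23}$. The invariants $|U_{\tau2}|^2-|U_{\tau1}|^2$, $|U_{e1}|^2-|U_{e2}|^2$ and ${\rm Im}(U_{e1}U_{\tau2}U_{e2}^*U_{\tau1}^*)$ then give, in this order,
\begin{subequations}
\begin{align}
\cos2\theta&=\cos2\theta_{12}\cos2\chi+\sin2\theta_{12}\sin2\chi\cos\delta,\label{eq:a}\\
\cos2\theta_{12}&=\cos2\theta\cos2\chi+\sin2\theta\sin2\chi\cos\varphi,\label{eq:b}\\
\sin2\theta_{12}\sin\delta&=-\sin2\theta\sin\varphi .\label{eq:c}
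\end{align}
\end{subequations}
Relations of this form are known for general charged lepton corrections \cite{Petcov}. Inserting eq.~(\ref{eq:a}) in eq.~(\ref{eq:b}) we have
\[
\sin2\theta\cos\varphi=\cos2\theta_{12}\sin2\chi-\sin2\theta_{12}\cos2\chi\cos\delta .
\]
Combining this with eq.~(\ref{eq:c}) removes $\theta$ and gives our third relation:
\begin{equation}\label{eq:delta}
\boxed{\ \cos2\chi\,\cos\delta-\cot\varphi\,\sin\delta=\sin2\chi\,\cot2\theta_{12}\ }
\end{equation}
Both $\varphi$ and $\chi$ are fixed by the CKM matrix.

\section{Numerical values and model predictions}\label{sec:num}

All the numbers below are direct evaluations of the formulas above. No numerical minimization is involved.

\subsection{Experimental constraints}

We use the UTfit values quoted in Ref.~\cite{AHS25}: $s_{12}^q=0.2251$, $s_{23}^q=0.04193$, $s_{13}^q=0.00370$ and $\delta^q=1.139$. With the uncertainties given there, they correspond to
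\begin{equation}\label{eq:in}
|X_u|=0.0882\pm0.0021,\qquad |X_d|=0.2082\pm0.0022,\qquad \alpha=92.3^\circ\pm1.4^\circ .
\end{equation}
These quantities are nearly unchanged by running and by supersymmetric thresholds, which mainly rescale the third family mixings by a common factor. That factor does affect $|D|$, which is $0.042$ at low energy. Top Yukawa running lowers it by somewhat less than $10\%$. We take $|D|=0.039\pm0.004$ at the unification scale, where the error allows for thresholds.

Eqs.~(\ref{eq:psi}) and (\ref{eq:key}) give $\psi=93.4^\circ$ and $|x_d-x_u|=0.2309$. For positive $n_1$ and $n_2$ we have
\begin{equation}\label{eq:sol}
x_d=0.2082\,e^{23.5^\circ i},\qquad x_u=0.0882\,e^{-69.9^\circ i},\qquad w_d=0.0352\,e^{23.5^\circ i},
\end{equation}
that is, $n_1=0.111$, $n_2=0.0187$ and $z=1.04\,e^{46^\circ i}$. As a check, eq.~(\ref{eq:CKM}) returns $|V_{us}|=0.225$.

From the neutrino data \cite{Bari} we take only
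\[
\sin^2\theta_{12}=0.3047\pm0.0056,\qquad \Delta m^2_{21}=7.465\times10^{-5}\ {\rm eV}^2,\qquad \Delta m_{31}^2=2.509\times10^{-3}\ {\rm eV}^2 .
\]
These fix $a,b,c$. We assume normal ordering, which the same fit favors at $3.9\sigma$.

\subsection{The theoretical prediction}

Eqs.~(\ref{eq:P}) and (\ref{eq:sol}) give $P=0.5323$, $\varphi=22.6^\circ$ and $\tan\chi=0.1424$. Eq.~(\ref{eq:delta}) becomes
\[
0.9603\cos\delta-2.399\sin\delta=0.1184 .
\]
The predictions are compared with data in Table~\ref{tab:res}. Their errors come from eq.~(\ref{eq:in}), $|D|$ and $\theta_{12}$, treated as independent.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|}
\hline
 & This model & Ref.~\cite{Bari} & Ref.~\cite{NuFIT}, IC23 & Ref.~\cite{NuFIT}, ATM tables\\ \hline
$\sin^2\theta_{13}$ & $0.0221\pm0.0005$ & $0.0216$--$0.0227$ & $0.0218$--$0.0229$ & $0.0218$--$0.0229$\\
$\sin^2\theta_{23}$ & $0.522\pm0.003$ & $0.470$--$0.538$ & $0.465$--$0.556$ & $0.465$--$0.505$\\
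$\delta$ & $204.4^\circ\pm0.7^\circ$ & $189^\circ$--$242^\circ$ & $169^\circ$--$231^\circ$ & $172^\circ$--$238^\circ$\\
\hline
\end{tabular}
\caption{Predictions and quoted $1\sigma$ intervals for normal ordering. The intervals are one-dimensional, and we have not computed a joint likelihood.}\label{tab:res}
\end{table}

All three values lie within the quoted $1\sigma$ intervals of the first two fits. In the third fit $\theta_{23}$ lies above the $1\sigma$ interval and inside the $3\sigma$ one.

Two discrete choices have been made with the help of the data. The opposite sign of $n_2/n_1$ gives $P=0.468$ and $\sin^2\theta_{13}=0.0194$, which is about $4\sigma$ too low. The reactor angle therefore selects the upper octant. Eq.~(\ref{eq:delta}) also has the root $\delta=19^\circ$, which corresponds to reversing the sign of $n_1\sin2\theta$. It lies outside the $3\sigma$ ranges of the first and third fits.

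Let us turn to the masses. Eq.~(\ref{eq:a}) gives $\cos2\theta=0.141$, so that $g=2.941$ or $g=-2.66$, according to the sign of $\theta$. Normal ordering means $|m_1|<|m_2|<|m_3|$. For $g=-2.66$, the left side of eq.~(\ref{eq:sum}) then always exceeds the right side in modulus. Hence $g=2.941$, $\theta=40.9^\circ$ and $\zeta_1/\zeta_2=0.80$.

We may take $m_1>0$. Eq.~(\ref{eq:sum}) then requires $m_2>0$, and it becomes
\[
m_1\Big(\frac{g+1}{m_2}\pm\frac{2}{|m_3|}\Big)=g-1 .
\]
With the upper sign the left side increases monotonically with $m_1$. With the lower sign it has a single maximum and then tends to $g-1$ from above. There is thus one solution for each sign:
\begin{equation}\label{eq:m}
\begin{aligned}
(m_1,m_2,m_3)&=(4.34,\ 9.67,\ 50.3)\ {\rm meV}, &\quad \textstyle\sum|m_i|&=64.3\ {\rm meV}, &\quad m_{\beta\beta}&=6.6\ {\rm meV},\\
(m_1,m_2,m_3)&=(5.69,\ 10.34,\ -50.4)\ {\rm meV}, & \textstyle\sum|m_i|&=66.4\ {\rm meV}, & m_{\beta\beta}&=6.2\ {\rm meV}.
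\end{aligned}
\end{equation}
The uncertainties are about $1\%$. The Majorana phases are fixed by these signs and by eq.~(\ref{eq:U}), which we have used in $m_{\beta\beta}=|\sum_im_iU_{ei}^2|$.

The lepton relations above hold at tree level, and we can estimate the leading radiative correction. It rescales the $\tau$ row and column of $M^\nu$ by $1-\epsilon$ \cite{AKLR}, where
\[
\epsilon\simeq\frac1{16\pi^2}\int(y_\tau^2+y_{\nu3}^2)\,d\ln\mu .
\]
For $\tan\beta\le10$ and $y_{\nu3}\le0.5$, with the heaviest right-handed neutrino near $10^{15}$ GeV, one has $\epsilon\lesssim0.01$. The change of the solar angle is absorbed in $\theta$. With $f_i=(m_3+m_i)/(m_3-m_i)$, first order perturbation theory gives
\[
\Delta P\simeq\frac\epsilon2\,(s_\theta^2f_1+c_\theta^2f_2),\qquad
\Delta(e_1\cdot u_3)\simeq\frac\epsilon4\,(f_2-f_1).
\]
For the spectra of eq.~(\ref{eq:m}) these are at most about $0.7\epsilon$ and $0.07\epsilon$ in size. Thus $\sin^2\theta_{23}$ rises by at most $0.007$, $\sin^2\theta_{13}$ changes by about $1\%$ or less, and $\delta$ by about $0.1^\circ$. These shifts are not included in Table~\ref{tab:res}.

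\section{Conclusions}\label{sec:con}

We have constructed a renormalizable $SO(10)\times A_4$ model with chiral matter in a $({\bf16},3)$. An adjoint along $T_{3R}$ allows only the right-handed fields to mix with the messengers. As a result the charged fermion hierarchy cancels exactly in the neutrino mass matrix. A second adjoint along $T_{3R}$ distinguishes up from down quarks and carries the only CP phase. It does not distinguish down quarks from charged leptons.

The model reproduces the charged fermion masses and the CKM matrix, and its main consequences are eqs.~(\ref{eq:angles}) and (\ref{eq:delta}). They give $\sin^2\theta_{13}=0.0221$, $\sin^2\theta_{23}=0.522$ and $\delta=204^\circ$. The absolute neutrino masses and the Majorana phases are fixed up to one sign. A firm measurement of the lower octant, or of a phase near $270^\circ$, would exclude the model. So would a bound on the sum of the neutrino masses below $64$ meV.

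Some limitations should be stated. The charged fermion masses and the solar angle are inputs. The superpotential has more than 16 couplings, although only 16 combinations enter the observables. The messenger chain was chosen with the present data in view, so the real test lies in future measurements of $\theta_{23}$ and $\delta$. We have not derived the directions of the adjoint vevs or the doublet-triplet splitting, and we have not studied proton decay. Finally, the gauge coupling grows quickly above the unification scale, and we have neglected finite GUT thresholds and operators suppressed by the cutoff.

\appendix
\section{The $A_4$ products}\label{app:A4}

We work in the basis of Ref.~\cite{AF}, where the generator of order three is $T={\rm diag}(1,\omega,\omega^2)$ with $\omega=e^{2\pi i/3}$. The other generator has $-\frac13$ on the diagonal and $\frac23$ elsewhere. For two triplets,
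\begin{align*}
(ab)&=a_1b_1+a_2b_3+a_3b_2,\\
(ab)'&=a_3b_3+a_1b_2+a_2b_1,\\
(ab)''&=a_2b_2+a_1b_3+a_3b_1,\\
(ab)_s&=(2a_1b_1-a_2b_3-a_3b_2,\ \ 2a_3b_3-a_1b_2-a_2b_1,\ \ 2a_2b_2-a_1b_3-a_3b_1).
\end{align*}
Multiplying a triplet $a$ by a $1'$ or a $1''$ gives the triplet $(a_3,a_1,a_2)$ or $(a_2,a_3,a_1)$, respectively. All coefficients are real, so CP acts as complex conjugation.

With the vevs of eq.~(\ref{eq:vev}), $\chi_k\phi$ has only its $k$-th component, and $\chi_k\eta$ only its component $k-1$ modulo 3. This gives eq.~(\ref{eq:chain}). The products $\xi(SS)$ and $(\zeta(SS)_s)$ give the matrix $K$.

\section{The vacuum}\label{app:vac}

We add two gauge and $A_4$ singlets $t_0$ and $u_0$, with $R=0$ and charges $2q_\zeta-q_\phi$ and $q_\zeta+q_\phi$. They cannot couple to matter. For each equation below we introduce a driving field with $R=2$ and conjugate quantum numbers:
\begin{subequations}
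\begin{gather}
(\phi\phi)'=(\phi\phi)''=0,\label{eq:F1}\\
(\phi\eta)=(\phi\eta)'=0,\label{eq:F2}\\
(\zeta\zeta)_s+d_1\xi\zeta+d_2t_0\phi=0,\qquad (\zeta\zeta)=d_3\xi^2,\label{eq:F3}\\
Mu_0=d_4(\phi\zeta),\qquad (\eta\zeta)=d_5\,\rho\,u_0 .\label{eq:F4}
\end{gather}
\end{subequations}
These are the $F$-term equations of the driving fields. Each contains every term of degree at most two with its quantum numbers. In particular, none can contain ${\rm Tr}\,{\bf45}_R^2$, which is neutral. The remaining $F$-terms vanish when the driving fields do.

Eq.~(\ref{eq:F1}) reads $\phi_3^2=-2\phi_1\phi_2$ and $\phi_2^2=-2\phi_1\phi_3$. Its nonzero solutions are proportional to $(1,0,0)$ or to its $A_4$ images $(-1,2\omega^k,2\omega^{-k})$. We choose the first. Eq.~(\ref{eq:F2}) then gives $\eta_1=\eta_2=0$.

The last two components of the triplet equation in (\ref{eq:F3}) are
\[
2\zeta_3^2-2\zeta_1\zeta_2+d_1\xi\zeta_2=0,\qquad 2\zeta_2^2-2\zeta_1\zeta_3+d_1\xi\zeta_3=0 .
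\]
They imply $\zeta_2^3=\zeta_3^3$. We take the branch $\zeta_2\neq0$ and use $T$ to set $\zeta_3=\zeta_2$. Then $d_1\xi=2(\zeta_1-\zeta_2)$, and the first component fixes $t_0$. For $\varrho=\zeta_1/\zeta_2$ the singlet equation becomes
\[
\varrho^2+2=G(\varrho-1)^2,\qquad G=4d_3/d_1^2 .
\]
Its roots are real for $G\ge2/3$, and any real $\varrho\ne1$ can be obtained. Finally, eq.~(\ref{eq:F4}) gives $v_\eta/(\rho v_\phi)=d_4d_5\varrho/M$, which is real. This establishes eq.~(\ref{eq:vev}) and the reality conditions below it. The overall sizes of $\phi$, $\rho$ and $\zeta$ remain flat directions in the supersymmetric limit, and they do not affect these ratios.

A complex $z$ can also arise from real couplings. Take singlets $p_1,p_2$ with the same charge under a further $U(1)$, and $\bar p$ with the opposite charge. One driving field imposes $p_1^2+e_1'p_1p_2+e_2'p_2^2=0$, so that $\varpi=p_2/p_1$ is complex for $e_1'^2<4e_2'$. Two neutral driving fields impose
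\[
{\rm Tr}\,{\bf45}_R^2+\bar p\,(l_1p_1+l_2p_2)=\Lambda_1^2,\qquad \bar p\,(l_3p_1+l_4p_2)=\Lambda_2^2 .
\]
Then ${\rm Tr}\,{\bf45}_R^2=\Lambda_1^2-\Lambda_2^2(l_1+l_2\varpi)/(l_3+l_4\varpi)$, which can take any complex value.

\end{document}
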